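\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\D}{\mathsf{D}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf The optimal exponent in the Payne--Weinberger estimate for wedge domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a spherical wedge of angle $\pi/\alpha$, Ratzkin and Treibergs showed that
sectors minimize the first Dirichlet eigenvalue among domains with a given
integral of $\tan^{\beta}(\rho/2)\sin^2\alpha\theta$, for $\beta=2\alpha$.
Lowering $\beta$ strengthens this statement. We prove, for every $\alpha\ge1$,
that it holds if and only if $\beta\ge\max\{2,2\alpha-2\}$. The threshold is the
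same in the plane, where the result improves the inequality of Payne and
Weinberger for every $\alpha>1$.
\end{abstract}

The Faber--Krahn inequality bounds the first Dirichlet eigenvalue of a domain in
terms of its area. For a planar domain lying in a wedge, Payne and
Weinberger~\cite{PW} replaced the area by the integral of the square of the
harmonic function $\rho^\alpha\sin\alpha\theta$, and the disk by a sector.
Ratzkin and Treibergs~\cite{RT} proved the analogue on the sphere, where the
harmonic function is $\tan^\alpha(\rho/2)\sin\alpha\theta$. Later work treats
Euclidean cones in higher dimensions~\cite{R}, and torsional rigidity and
eigenfunction estimates~\cite{HH1,HH2}. All of these papers use the square of
the harmonic function as the weight, and we know of no earlier result with a
smaller power of $\rho$.

Our main result, Theorem~\ref{main}, lowers this power, and
Theorem~\ref{sharp} shows that it cannot be lowered further. We also show that
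the estimate with the harmonic weight is false in the hyperbolic plane, a case
left open in~\cite{RT}.

Let $(\rho,\theta)$ be geodesic polar coordinates on $\Ss^2$ or $\R^2$. Fix
$\alpha\ge1$, let $\calW$ be the open wedge $0<\theta<\pi/\alpha$, and let
$\calS(r)=\calW\cap\{\rho<r\}$. Put
\[
\beta_0=\max\{2,\,2\alpha-2\},\qquad
\calI(G)=\iint_G\rho^{\beta_0+1}\sin^2\!\alpha\theta\,d\rho\,d\theta .
\]

\begin{thm}\label{main}
Let $G$ be a nonempty open subset of $\calW\subset\Ss^2$, and define $r^*$ by
$\calI(\calS(r^*))=\calI(G)$. Then
\begin{equation}\label{EV}
\lambda_1(G)\ge\lambda_1(\calS(r^*)).
\end{equation}
Equality holds if and only if $G$ is $\calS(r^*)$ with a set of capacity zero
removed. Inequality~\eqref{EV} also holds for bounded open subsets of
$\calW\subset\R^2$.
\end{thm}

For $\beta>-2$, and $G\subset\calW\subset\Ss^2$ whose closure misses the pole
$\rho=\pi$, define $r_\beta$ by
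\[
\int_G\tan^\beta\!\Big(\frac\rho2\Big)\sin^2\!\alpha\theta\,da
=\int_{\calS(r_\beta)}\tan^\beta\!\Big(\frac\rho2\Big)\sin^2\!\alpha\theta\,da .
\]
The main theorem of~\cite{RT} is the inequality
$\lambda_1(G)\ge\lambda_1(\calS(r_{2\alpha}))$ for $\alpha>1$.

\begin{thm}\label{sharp}
The inequality $\lambda_1(G)\ge\lambda_1(\calS(r_\beta))$ holds for all such
domains $G$ if and only if $\beta\ge\beta_0$. For $\beta\ge\beta_0$ we have
$r^*<r_\beta$ unless $G$ agrees almost everywhere with a sector. In the plane,
with the weight $\rho^\beta\sin^2\!\alpha\theta$, the inequality holds for all
bounded domains if and only if $\beta\ge\beta_0$.
\end{thm}

Since $\beta_0\le 2\alpha$, Theorem~\ref{main} improves the bound of~\cite{RT}
strictly for every domain that is not almost everywhere a sector.

The usual symmetrization fails for $\beta<2\alpha$, because it can decrease the
$L^2$ norm of a test function. Instead we use an isoperimetric inequality
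relating a weighted perimeter to two different weighted areas, and we let the
weights change from one level set to the next. (For sharp inequalities with one
perimeter and one volume, both with power weights, see~\cite{ABCMP,FLZ}.) We
prove this inequality in Section~\ref{isop} and Theorem~\ref{main} in
Section~\ref{ray}. Section~\ref{appl} contains the proof of
Theorem~\ref{sharp} and some examples.

\section{An Isoperimetric Inequality with Three Weights}\label{isop}

We work in the planar wedge until the end of Section~\ref{ray}. Set
\[
b=\beta_0+2=\max\{4,2\alpha\},\qquad d=2\alpha+2-b\in[0,2],\qquad p=\frac b{b-1}.
\]
Let $\phi=\alpha\theta$, and let $d\nu=\frac2\pi\sin^2\!\phi\,d\phi$, a
probability measure on $(0,\pi)$. We normalize the harmonic function as
$w=(2\alpha/\pi)^{1/2}\rho^\alpha\sin\alpha\theta$, so that
$w^2da=\rho^{2\alpha+1}d\rho\,d\nu$. For a function $f$ of one variable, write
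\[
\D f(\rho)=\frac{\rho f'(\rho)}{f(\rho)},\qquad
\langle f\rangle_E=\iint_E f'(\rho)\,d\rho\,d\nu .
\]
If $E$ and $\calS(r)$ have the same finite measure with respect to some measure
$\omega$, and $k(\rho)$ is nondecreasing, then
\begin{equation}\label{bath}
\int_Ek\,d\omega-\int_{\calS(r)}k\,d\omega
=\int_{E\triangle\calS(r)}|k-k(r)|\,d\omega\ge0 .
\end{equation}
This bathtub principle plays the role that Szeg\H o's lemma plays
in~\cite{PW,RT}.

We need two preliminary lemmas. The first is a Sobolev inequality for zonal
functions on $\Ss^3$. Its constant matters, and we obtain it by the mass
transport method of Gromov (see~\cite{CNV}). A dot denotes $d/d\phi$.

\begin{lemma}\label{sob}
If $\Gamma\ge0$ is Lipschitz on $[0,\pi]$, then
$\|\Gamma\|_{L^{3/2}(\nu)}\le\int(\Gamma^2+\frac13\dot\Gamma^2)^{1/2}d\nu$.
\end{lemma}

\begin{proof}
On $(-\pi,\pi)$ define the odd function $f$ by
$f(\delta)^3=3\int_0^\delta\sin^2t\,dt$. Then $f^2<(3\pi/2)^{2/3}<3$. Put
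$\sigma=\sin\delta/f\in(0,1]$ and $u=f\cot\delta$, so that $f'=\sigma^2$ and
$u^2=\sigma^{-2}-f^2$. For $\delta>0$,
\[
\tfrac12 f\,(f'+2u+f^2)'=2\sigma^2u-\sigma^4-\sigma^{-2}+f^2\sigma^2
=-(\sigma^2-u)^2-f^2(1-\sigma^2)\le0 .
\]
The even function $f'+2u+f^2$ equals $3$ at $\delta=0$. Hence
\begin{equation}\label{fineq}
f'+2f\cot\delta\le3-f^2 .
\end{equation}

We may assume $\Gamma>0$ and $\int\Gamma^{3/2}d\nu=1$. Let $T$ be the increasing
bijection of $[0,\pi]$ with $\dot T\sin^2T=\Gamma^{3/2}\sin^2\phi$, and evaluate
$f$ at $\delta=T(\phi)-\phi$. By Schwarz's inequality,
\[
(\Gamma^2+\tfrac13\dot\Gamma^2)^{1/2}
\ge\Gamma(1-\tfrac13f^2)^{1/2}-\tfrac13\dot\Gamma f
\ge\Gamma(1-\tfrac13f^2)-\tfrac13\dot\Gamma f .
\]
Integration by parts gives
$-\int\dot\Gamma f\,d\nu=\int\Gamma(f'\dot\delta+2f\cot\phi)\,d\nu$. The addition
formula for $\sin T$, the arithmetic-geometric mean inequality
and~\eqref{fineq} give
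\[
f'\dot\delta+2f\cot\phi
=\sigma^2\dot T+\frac2\sigma\,\frac{\sin T}{\sin\phi}-(f'+2f\cot\delta)
\ge3\Gamma^{1/2}-(3-f^2).
\]
Therefore $\int(\Gamma^2+\frac13\dot\Gamma^2)^{1/2}d\nu\ge\int\Gamma^{3/2}d\nu=1$.
\end{proof}

The second lemma will be applied to each segment in which a ray from the vertex
meets the domain.

\begin{lemma}\label{chord}
Let $0<x<1$, $0\le\mu\le1$ and $x^p\le y\le x^p+\frac52\mu(x-x^p)$. Then
\[
\frac{1-xy^{1/b}}{(1-y)^{1/b}}\le(1-\mu)(1-x^p)^{1/p}
+\mu(1-x)^{1/p}\big((1-x)^2+4bx\big)^{1/(2b)} .
\]
\end{lemma}

\begin{proof}
Call the left side $\Phi(y)$. Then $\Phi(x^p)=(1-x^p)^{1/p}$. The derivative
$\Phi'(y)=\frac1b(1-xy^{-1/p})(1-y)^{-1-1/b}$ is nonnegative and increasing on
$[x^p,1)$. By monotonicity and convexity, it suffices to show that
$y_1=(5x-3x^p)/2$ satisfies $y_1<1$ and
\begin{equation}\label{y1}
\Phi(y_1)^b\le(1-x)^{b-1}\big((1-x)^2+4bx\big)^{1/2}.
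\end{equation}
For $\ell\ge2$, writing $x=e^{-2\ell\tau}$, we have
\[
\frac{1-x}{1-x^{1/\ell}}=1+\sqrt x\,\frac{\sinh(\ell-1)\tau}{\sinh\tau}
\ge1+(\ell-1)\sqrt x .
\]
Put $\sigma=bx/(1+(b-1)\sqrt x)$, so that $\sigma\le\sqrt x<1$. The choices
$\ell=b$ and $\ell=b-1$ give
\[
\frac{x(1-x^{1/b})}{1-x}\le\frac\sigma b,\qquad
\frac{x-x^p}{1-x}\le\frac{x}{1+(b-2)\sqrt x}\le\frac\sigma{b-1}\le\frac\sigma3 .
\]
Thus $k=(1-y_1)/(1-x)$ lies in $[1-\sigma/2,1]$, and in particular
$x\le y_1<1$. Concavity of $y^{1/b}$ gives $1-y_1^{1/b}\le k(1-x^{1/b})$, so
$1-xy_1^{1/b}\le(1-x)(1+k\sigma/b)$. Since $e^{k\sigma}/k$ decreases for
$k\in(0,1]$,
\[
\frac{\Phi(y_1)^b}{(1-x)^{b-1}}\le\frac{e^{k\sigma}}k
\le\frac{e^{\sigma-\sigma^2/2}}{1-\sigma/2}\le\frac{2(1+\sigma)}{2-\sigma}.
\]
On the other hand, $bx=\sigma(1+(b-1)\sqrt x)\ge\sigma+3\sigma^2$, so
\[
(1-x)^2+4bx\ge1+\tfrac72bx+x^2\ge1+\tfrac72\sigma+\tfrac{21}2\sigma^2+\sigma^4 .
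\]
Now~\eqref{y1} follows from
\begin{multline*}
(2-\sigma)^2\big(1+\tfrac72\sigma+\tfrac{21}2\sigma^2+\sigma^4\big)-4(1+\sigma)^2\\
=\sigma(1-\sigma)\big(2+27\sigma-\tfrac{23}2\sigma^2+3\sigma^3-\sigma^4\big)\ge0 .
\qedhere
\end{multline*}
\end{proof}

Put $a=2\alpha+1-d/(b+2)$ and $s=21d/40$. We call a pair $(F,N)$ of positive
$C^1$ functions on $(0,\infty)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\D F\le a$ and $\D N\ge b$;
\item[(ii)] $b-1\le b\,\D F/\D N\le b-1+s$;
\item[(iii)] $(F/N)(\rho_2)\le\sqrt{3/2}\,(F/N)(\rho_1)$ whenever $\rho_1<\rho_2$.
\end{enumerate}
In particular, $F$ and $N$ increase from $0$ to $\infty$.

\begin{lemma}\label{isoplemma}
Let $(F,N)$ be admissible, and let $E$ be a smoothly bounded open set with
compact closure in $\calW$. Then
\begin{equation}\label{isopeq}
\langle FN^{1/b}\rangle_E\le\langle N\rangle_E^{1/b}
\int_{\partial E}\rho^{-2\alpha-1}F\,w^2\,ds .
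\end{equation}
\end{lemma}

\begin{proof}
Choose
\[
\mu=\frac{8s}{5(3+s)}\quad\text{if }s\le1,\qquad\qquad\mu=\frac12\quad\text{if }s>1 .
\]
If $s\le1$ then $d<2$, and so $b=4$. We first check two properties of $\mu$.

The first is that, for $\rho^-<\rho^+$, the ratios $x=F(\rho^-)/F(\rho^+)$ and
$y=N(\rho^-)/N(\rho^+)$ satisfy the hypothesis of Lemma~\ref{chord}.
Integrating (ii) gives $x^p\le y\le x^{b/(b-1+s)}$. With $\xi=x^{p-1}$, the upper
bound reads
\[
\frac yx\le\xi^\eta,\qquad\eta=\frac{(1-s)(b-1)}{b-1+s},
\]
and we need $y/x\le\xi+\frac52\mu(1-\xi)$. If $s\le1$, then $0\le\eta\le1$ and
$1-\eta=\frac52\mu$, so this follows from $\xi^\eta\le1-\eta+\eta\xi$. If $s>1$,
then $\eta\ge-1/20$ and we need $y/x\le(5-\xi)/4$. For $\xi\le1/10$ this follows
from (iii), because $\sqrt{3/2}<49/40$. On $[1/10,1]$ we have
$\xi^{-1/20}\le(5-\xi)/4$, because the left side is convex and the inequality
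holds at both endpoints.

The second property is
\begin{equation}\label{budget}
a^2\Big(\frac{1-\mu}9+\frac\mu{3p}\Big)\le\alpha^2 .
\end{equation}
For $\alpha\le2$ we have $b=4$, and~\eqref{budget} reads
$1+\frac54\mu\le\big(1+\frac{4d}{18+5d}\big)^2$. If $s\le1$, this holds because
$\frac54\mu=\frac{14d}{40+7d}\le\frac{8d}{18+5d}$. If $s>1$, then
$\frac{4d}{18+5d}>\frac{80}{289}>\frac{11}{40}$, and
$(\frac{51}{40})^2>\frac{13}8$. For $\alpha\ge2$ we have $\mu=\frac12$ and
$a=\alpha(2\alpha+3)/(\alpha+1)$. Then~\eqref{budget} reduces to
$4\alpha^3-12\alpha^2+27\ge0$, and this cubic is at least $11$.

By approximation, we may take $E$ to be a finite union of polygons in the
coordinates $(\phi,\tau)$, $\tau=\log\rho$, with no side parallel to the
$\tau$-axis. The ray of angle $\phi$ meets $E$ in intervals
$(\rho_i^-,\rho_i^+)$. Let $F_i^\pm$, $N_i^\pm$, $\tau_i^\pm$ be the values at
the endpoints. The boundary integral in~\eqref{isopeq} is
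\[
P=\int\sum_{i,\pm}F_i^\pm\big(1+\alpha^2(\dot\tau_i^\pm)^2\big)^{1/2}d\nu .
\]
By (i), $|\dot F_i^\pm|\le aF_i^\pm|\dot\tau_i^\pm|$. So~\eqref{budget} and
concavity of the square root give
\begin{equation}\label{split}
P\ge(1-\mu)P_{1/9}+\mu P_{1/(3p)},\qquad
P_\gamma:=\int\sum_{i,\pm}\big((F_i^\pm)^2+\gamma(\dot F_i^\pm)^2\big)^{1/2}d\nu .
\end{equation}
To each interval assign the numbers
\begin{align*}
X_i&=\big((F_i^+)^p-(F_i^-)^p\big)^{1/p},\\
Y_i&=(F_i^+-F_i^-)^{1/p}\big((F_i^+-F_i^-)^2+4bF_i^+F_i^-\big)^{1/(2b)},
\end{align*}
and write $\|X\|=(\int\sum_iX_i^p\,d\nu)^{1/p}$. Lemma~\ref{chord} says that
\[
F_i^+(N_i^+)^{1/b}-F_i^-(N_i^-)^{1/b}
\le\big((1-\mu)X_i+\mu Y_i\big)(N_i^+-N_i^-)^{1/b}.
\]
Summing, integrating and using H\"older's inequality, we get
\[
\langle FN^{1/b}\rangle_E\le\big((1-\mu)\|X\|+\mu\|Y\|\big)\langle N\rangle_E^{1/b}.
\]
By~\eqref{split}, it remains to prove $\|X\|\le P_{1/9}$ and
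$\|Y\|\le P_{1/(3p)}$.

For the first bound we open the wedge as in~\cite{PW,RT}. Map $E$ to the upper
half plane by $(\rho,\phi)\mapsto F(\rho)^{1/3}(\cos\phi,\sin\phi)$, and revolve
the image about the horizontal axis in $\R^4$. The resulting body has perimeter
$2\pi^2P_{1/9}$ and volume $\frac12\pi^2\langle F^{4/3}\rangle_E$. The
isoperimetric inequality in $\R^4$, followed by~\eqref{bath} and $p\le4/3$, gives
\[
P_{1/9}\ge\langle F^{4/3}\rangle_E^{3/4}\ge\langle F^p\rangle_E^{1/p}=\|X\| .
\]

For the second bound put
\[
\Gamma=\sum_i(F_i^+-F_i^-),\qquad\Sigma=\sum_i(F_i^++F_i^-),\qquad
\Theta=\big(\Gamma^2+b(\Sigma^2-\Gamma^2)\big)^{1/2}.
\]
Then $\Gamma$ is Lipschitz and $\Sigma^2=\Gamma^2/p+\Theta^2/b$. The triangle
inequality, concavity and Lemma~\ref{sob} yield
\[
P_{1/(3p)}\ge\int\Big(\frac{\Gamma^2+\frac13\dot\Gamma^2}p+\frac{\Theta^2}b\Big)^{1/2}d\nu
\ge\frac{\|\Gamma\|_{3/2}}p+\frac{\|\Theta\|_1}b
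\ge\|\Gamma\|_{3/2}^{1/p}\|\Theta\|_1^{1/b}.
\]
Since $\Sigma^2-\Gamma^2\ge4F_i^+F_i^-$ for each $i$, we have
$\sum_iY_i^p\le\Gamma\,\Theta^{1/(b-1)}$. As $b-1\ge3$, H\"older's inequality
gives $\|Y\|^p\le\|\Gamma\|_{3/2}\|\Theta\|_1^{1/(b-1)}$. Hence
$\|Y\|\le P_{1/(3p)}$.
\end{proof}

\section{Estimating the Rayleigh Quotient}\label{ray}

We first build admissible pairs from Bessel functions. Let $j=j_1<j_2<\cdots$ be
the positive zeros of $J_\alpha$, and let $n=2\alpha+2=b+d$. On $(0,j)$ put
\[
Q(t)=\frac{J_{\alpha+1}(t)}{J_\alpha(t)},\qquad
\psi(t)=\frac{Q(t)}t=\sum_k\frac2{j_k^2-t^2},\qquad\zeta=\psi-\frac1n .
\]
The expansion is classical~\cite[\S15.41]{W}, and $\psi(0)=1/n$. Bessel's
equation gives $Q'=1+Q^2-(n-1)Q/t$, or equivalently
\begin{equation}\label{ric}
t\zeta'+n\zeta=Q^2 .
\end{equation}
For $c,\rho>0$ let $t=t_c(\rho)\in(0,j)$ minimize
\begin{equation}\label{minprob}
\rho^n\psi(t)+c(\rho/t)^b .
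\end{equation}
The minimizer is the solution of $\rho^d\,t^{b+1}\zeta'(t)=bc$. It is unique and
smooth in $(c,\rho)$, because $t^{b+1}\zeta'$ increases from $0$ to $\infty$ with
positive derivative. Define
\[
g_c=Q(t_c),\qquad F_c=\rho^{n-1}g_c,\qquad N_c=(\rho/t_c)^b,\qquad K_c=F_cN_c^{1/b}.
\]
The minimum of~\eqref{minprob} is $K_c+cN_c$. Differentiating it and
using~\eqref{ric}, we find
\begin{equation}\label{env}
\partial_\rho(K_c+cN_c)=\rho^{n-1}(1+g_c^2),\qquad\partial_c(K_c+cN_c)=N_c .
\end{equation}

\begin{lemma}\label{bessel}
For each $c>0$, the function $g_c$ is nonincreasing and the pair $(F_c,N_c)$ is
admissible.
\end{lemma}

\begin{proof}
Consider the functions $m=\D Q$, $L=\D\zeta$ and $\chi=\D(t^{b+1}\zeta')$ of $t$.
Then
\begin{equation}\label{slopes}
\D t_c=-\frac d\chi,\qquad\D F_c=n-1-\frac{dm}\chi,\qquad\D N_c=b\Big(1+\frac d\chi\Big).
\end{equation}
Both $m+1$ and $L$ are weighted averages of the decreasing sequence
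$2/(1-t^2/j_k^2)$. The weights are proportional to $(j_k^2-t^2)^{-1}$ for $m+1$,
and to $j_k^{-2}(j_k^2-t^2)^{-1}$ for $L$. By Chebyshev's sum inequality,
\[
2\le m+1\le L\le\frac2{1-t^2/j^2}.
\]
The Taylor coefficients of $\zeta$ are nonnegative, so Schwarz's inequality gives
$\chi-b=\D(t\zeta')\ge L$. Differentiating~\eqref{ric} gives
$(\chi+d)\,t\zeta'=2mQ^2$, that is, $\chi+d=2m(1+n/L)$. Therefore
\begin{equation}\label{chi}
b+m+1\le\chi\le2m+\frac{2nm}{m+1}-d .
\end{equation}
In particular $t_c$ and $g_c$ are nonincreasing, and $\D N_c\ge b$.

By~\eqref{chi}, $(b+2)m-\chi\ge(m-1)(bm-d)/(m+1)\ge0$. So $\D F_c\le a$, which
proves (i).

For (ii), compute from~\eqref{slopes} that
\[
b\,\frac{\D F_c}{\D N_c}=b-1+d\Big(1-\frac{m+n-1}{\chi+d}\Big).
\]
Using~\eqref{chi}, $n\ge4$ and $20(m-3)\le m(m+5)$, we have
\[
1\ge\frac{m+n-1}{\chi+d}\ge\frac12\Big(1-\frac{m-n+1}{m(m+n+1)}\Big)\ge\frac{19}{40},
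\]
which is (ii).

For (iii), use $d-1\le d/2$ to get
\[
\D(F_c/N_c)=d-1-\frac{d(m+b)}\chi\le\frac d{2\chi}(\chi-2m-2b).
\]
By~\eqref{chi}, $\chi-2m-2b\le d-2n/(m+1)\le nt^2/j^2-b$. This is always at most
$2$, and it is nonpositive when $t\le j\sqrt{2/3}$. Hence
$\D(F_c/N_c)\le-\D t_c$ everywhere, and $\D(F_c/N_c)\le0$ where
$t_c\le j\sqrt{2/3}$. Integrating gives (iii).
\end{proof}

Next we choose the parameter $c$ to suit a given set. Put
\[
A(E)=\int_Ew^2da,\qquad Z_c(E)=\int_Eg_c^2w^2da-c,\qquad Z(E)=\sup_{c>0}Z_c(E).
\]
By~\eqref{ric}, the function $z(r)=r^n\zeta(r)=\int_0^r\rho^{n-1}Q^2d\rho$
increases from $0$ to $\infty$ on $(0,j)$.

\begin{lemma}\label{level}
Let $E$ be a nonempty open set with compact closure in $\calW$ and
$\calI(E)<\calI(\calS(j))$. Then $Z(E)=Z_c(E)>0$ for some $c$. If $r\in(0,j)$ is
defined by $z(r)=Z(E)$, then $A(E)\ge A(\calS(r))$. If $\partial E$ is smooth,
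then
\begin{equation}\label{HJ}
\int_{\partial E}g_cw^2\,ds\ge A(E)+Z(E).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{env},
\[
Z_c(E)=\langle K_c+cN_c\rangle_E-A(E)-c,\qquad\partial_cZ_c(E)=\langle N_c\rangle_E-1 .
\]
As $c\to0$ we have $t_c\to0$ uniformly on $E$, so $Z_c(E)\to0$ and
$\langle N_c\rangle_E\to\infty$. As $c\to\infty$ we have $t_c\to j$ and
$\chi\to\infty$, so~\eqref{slopes} gives
$\langle N_c\rangle_E\to\langle\rho^b\rangle_E/j^b<1$. Thus $Z_c(E)$ has a
positive maximum. At the maximum, $\langle N_c\rangle_E=1$ and hence
$\langle K_c\rangle_E=A(E)+Z(E)$. Now~\eqref{HJ} is Lemma~\ref{isoplemma}.

Suppose that $A(E)=A(\calS(r'))$ with $r'<r$. Since $g_c$ is nonincreasing,
\eqref{bath} gives
\[
Z(E)\le Z_c(\calS(r'))=(K_c+cN_c)(r')-\frac{(r')^n}n-c\le z(r'),
\]
where the last step takes $t=r'$ in~\eqref{minprob}. This contradicts
$Z(E)=z(r)$.
\end{proof}

To reach the sphere, we prove the planar estimate with a radial potential. The
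level-set argument is in the spirit of Bossel and Daners (see~\cite{Da}), in
that it uses the logarithmic derivative of the radial eigenfunction.

\begin{prop}\label{pot}
Let $V$ be continuous and nonincreasing on $[0,R_1)$, and let $0<R<R_1$. Suppose
that
\[
q''+\frac{n-1}\rho q'+Vq=0
\]
has a solution $q\in C^2[0,R]$ with $q>0$ on $[0,R)$ and $q(R)=0$. If
$u\in C_c^\infty(\calS(R_1))$ and $\calI(\operatorname{supp}u)<\calI(\calS(R))$,
then
\begin{equation}\label{deficit}
\int(|du|^2-Vu^2)\,da\ge\int_0^\infty2h\,\mathcal D(\{|u|>hw\})\,dh,
\end{equation}
where $\mathcal D(E)=\inf_{0\le r\le R}\int_{E\triangle\calS(r)}|V-V(r)|\,w^2da$.
\end{prop}

\begin{proof}
By scaling, take $R=j$. Put $Q_V=-q'/q$ and $\kappa=Q_V/Q$, and let
\[
A_V(E)=\int_EVw^2da,\qquad z_V(r)=\int_0^r\rho^{n-1}Q_V^2\,d\rho .
\]
Then $z_V'=\kappa^2z'$. The equation $(\rho^{n-1}Q_V)'=\rho^{n-1}(V+Q_V^2)$ and
its counterpart for $Q$ give
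\begin{equation}\label{flux}
A_V(\calS(r))+z_V(r)=r^{n-1}Q_V(r)=\kappa(r)\big(A(\calS(r))+z(r)\big).
\end{equation}

We claim that
\begin{equation}\label{kappa}
\kappa(r)\ge\max\{1,V(r)\}\qquad(0<r<j).
\end{equation}
Let $q_0=\rho^{-\alpha}J_\alpha(\rho)$, so that $Q=-q_0'/q_0$. The Wronskian
$\rho^{n-1}qq_0(Q_V-Q)$ vanishes at $0$ and at $j$. Its derivative
$(V-1)\rho^{n-1}qq_0$ can change sign only from positive to negative. So the
Wronskian is nonnegative, and $\kappa\ge1$. If $V(r)>1$, then
$H=\rho^{n-1}(Q_V-V(r)Q)$ satisfies $H(0)=0$ and $H'\ge(Q_V+V(r)Q)H$ on $(0,r]$.
Hence $H(r)\ge0$, which proves~\eqref{kappa}.

Now let $v=|u|/w$ and $E_h=\{v>h\}$ for $0<h<\hat v=\max v$. As $w$ is harmonic,
the coarea formula gives
\[
\int|du|^2da=\int_0^{\hat v}\!\!\int_{\partial E_h}w^2|dv|\,ds\,dh,\qquad
\int Vu^2da=\int_0^{\hat v}2hA_V(E_h)\,dh .
\]
Define $r=r(h)$ by $z(r)=Z(E_h)$, and put $\Psi(h)=z_V(r(h))$. Both $Z(E_h)$ and
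$\Psi(h)$ are bounded, positive and nonincreasing in $h$.

Almost every $h$ is a regular value of $v$ at which $Z(E_h)$ is differentiable.
Fix such an $h$, let $c$ be given by Lemma~\ref{level} for $E_h$, and write
$\kappa=\kappa(r)$. For $\varepsilon>0$,
\[
Z(E_{h-\varepsilon})\ge Z_c(E_{h-\varepsilon})
=Z(E_h)+\int_{E_{h-\varepsilon}\setminus E_h}g_c^2w^2da .
\]
It follows that $-\Psi'(h)\ge\kappa^2\int_{\partial E_h}g_c^2w^2|dv|^{-1}ds$. The
inequality $|dv|\ge2h\kappa g_c-h^2\kappa^2g_c^2/|dv|$ and~\eqref{HJ} then give
\[
\int_{\partial E_h}w^2|dv|\,ds\ge2h\kappa\big(A(E_h)+z(r)\big)+h^2\Psi'(h).
\]
By~\eqref{flux}, \eqref{kappa} and $A(E_h)\ge A(\calS(r))$,
\begin{align*}
\kappa\big(A(E_h)+z(r)\big)
&\ge A_V(\calS(r))+\Psi(h)+V(r)\big(A(E_h)-A(\calS(r))\big)\\
&=A_V(E_h)+\Psi(h)+\int_{E_h\triangle\calS(r)}|V-V(r)|\,w^2da .
\end{align*}
Finally, $\int_0^{\hat v}(2h\Psi+h^2\Psi')\,dh\ge0$, because $\Psi$ is
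nonnegative and nonincreasing. Integrating in $h$ gives~\eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the plane, apply Proposition~\ref{pot} with $R=r^*$ and the constant
potential $V=j^2/R^2=\lambda_1(\calS(r^*))$.

On the sphere, put $\lambda^*=\lambda_1(\calS(r^*))$ and suppose first that
$r^*<\pi$. Given $u\in C_c^\infty(G)$, let $U=u\sqrt{\sin\rho}$, and regard
$\tilde u=U/\sqrt\rho$ as a function on the planar wedge. Define
\[
k(\rho)=\frac1{\sin^2\!\rho}-\frac1{\rho^2},\qquad
V=\lambda^*+\frac14-\Big(\alpha^2-\frac14\Big)k .
\]
The function $k$ is smooth, positive and strictly increasing on $[0,\pi)$, so
$V$ is strictly decreasing. Integration by parts in $\rho$ gives
\begin{equation}\label{liou}
\int_{\Ss^2}(|du|^2-\lambda^*u^2)\,da=\int_{\R^2}(|d\tilde u|^2-V\tilde u^2)\,da
+\iint k\,(U_\theta^2-\alpha^2U^2)\,d\rho\,d\theta .
\end{equation}
The last integral is nonnegative by Wirtinger's inequality on $(0,\pi/\alpha)$.
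The first eigenfunction of the spherical sector $\calS(r^*)$ is
$f(\rho)\sin\alpha\theta$, where $\rho^{-\alpha}f$ is smooth and even. Then
$q=\rho^{-\alpha}f\cdot(\sin\rho/\rho)^{1/2}$ satisfies the hypotheses of
Proposition~\ref{pot} with $R=r^*$ and $R_1=\pi$. The moment $\calI$ is given by
the same formula on both surfaces. So~\eqref{liou} is nonnegative, which
proves~\eqref{EV}.

Suppose that equality holds. Let $u$ be a first eigenfunction of $G$, and choose
$u_i\in C_c^\infty(G)$ converging to $u$ in $H^1$ and almost everywhere. The left
side of~\eqref{liou} tends to zero along this sequence. By~\eqref{deficit} and
Fatou's lemma, $\liminf_i\mathcal D(\{|\tilde u_i|>hw\})=0$ for almost every
$h$. Pass to a subsequence along which the nearly minimizing radii converge, and
apply Fatou's lemma again. Since $V$ is strictly decreasing, we find that
$\{|\tilde u|>hw\}$ agrees almost everywhere with a sector, possibly empty, for
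almost every $h$.

Thus $\{u\ne0\}$ agrees almost everywhere with some $\calS(r)$, $r\le r^*$, and
$u\in H_0^1(\calS(r))$. This forces $r=r^*$, and $u$ is a first eigenfunction of
$\calS(r^*)$. As $u$ vanishes quasi-everywhere off $G$, the set
$\calS(r^*)\setminus G$ has capacity zero. As $G$ is open and has the same moment
as $\calS(r^*)$, we also have $G\subset\calS(r^*)$. Conversely, removing a set of
capacity zero does not change $\lambda_1$.

If $r^*=\pi$, then~\eqref{EV} is domain monotonicity. In the case of equality,
$u$ is a first eigenfunction of $\calW$ and we conclude as before.
\end{proof}

\section{Sharpness of the Exponent and Examples}\label{appl}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\beta\ge\beta_0$. The ratio of the two weights on the sphere is
$k=\tan^\beta(\rho/2)\,\rho^{-\beta_0-1}\sin\rho$. On $(0,\pi)$ we have
$\rho>\sin\rho$ and $\rho(2+\cos\rho)>3\sin\rho$, so
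\[
\D k=\frac{\rho(\beta+\cos\rho)}{\sin\rho}-\beta_0-1>\beta-\beta_0\ge0 .
\]
By~\eqref{bath}, $r_\beta\ge r^*$, with equality only if $G$ agrees almost
everywhere with a sector. Theorem~\ref{main} and domain monotonicity give
$\lambda_1(G)\ge\lambda_1(\calS(r_\beta))$. In the plane the same argument
applies with $k=\rho^{\beta-\beta_0}$.

Now let $\beta<\beta_0$. We first give counterexamples in the plane.

If $\beta<2$, let $G$ be the unit disk with Cartesian center $(\ell,2)$. It lies
in $\calW$ for large $\ell$, and its eigenvalue does not depend on $\ell$. Its
moment is $O(\ell^{\beta-2})$, so $r_\beta\to0$ and
$\lambda_1(\calS(r_\beta))\to\infty$ as $\ell\to\infty$.

If $\beta<2\alpha-2$, let $G=\calS(1)\cap\{\rho>\varepsilon\}$. Cutting off
$J_\alpha(j\rho)\sin\alpha\theta$ between $\rho=\varepsilon$ and
$\rho=2\varepsilon$ shows that $\lambda_1(G)\le j^2+O(\varepsilon^{2\alpha})$.
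On the other hand,
\[
\lambda_1(\calS(r_\beta))=j^2(1-\varepsilon^{\beta+2})^{-2/(\beta+2)}
\ge j^2\Big(1+\frac{2\varepsilon^{\beta+2}}{\beta+2}\Big),
\]
which is larger for small $\varepsilon$.

Given a planar counterexample, shrink it by a factor $\delta$ and place it on
the sphere using polar coordinates. As $\delta\to0$, the quantities
$\delta^2\lambda_1(G)$, $r_\beta/\delta$ and $\delta^2\lambda_1(\calS(r_\beta))$
converge to their planar values. So the inequality fails on the sphere too.
\end{proof}

The first counterexample does not use $\alpha\ge1$. It shows that the harmonic
weight, $\beta=2\alpha$, fails in every reflex wedge. In particular, the
extension to reflex wedges stated in~\cite[Theorem 2]{Ku} cannot hold as stated.

A similar example applies in the hyperbolic plane. Take a disk on the wedge's
side of the geodesic $\theta=0$, and translate it to infinity along that
geodesic. It eventually lies in $\calW$, its area and eigenvalue stay fixed, and
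$\sin\alpha\theta\to0$ uniformly on it. The estimate therefore fails for every
weight $\tanh^\beta(\rho/2)\sin^2\!\alpha\theta$, including the square of the
harmonic function.

Theorem~\ref{sharp} settles the exponent, but it does not identify the best
radial profile of the weight far from the vertex. We do not know whether
$\sin^{\beta_0}\!\rho\,\sin^2\!\alpha\theta\,da$ can be used on the sphere for all
$\alpha$. For $\alpha=1$ it can, by the Faber--Krahn inequality on $\Ss^4$.

We close by computing the bound. For a domain $G=\{\rho<r(\theta)\}$, the
comparison radius is simply a power mean:
\[
r^*=\Big(\frac{2\alpha}\pi\int_0^{\pi/\alpha}r(\theta)^b\sin^2\!\alpha\theta\,d\theta\Big)^{1/b}.
\]
For the unit square, with the vertex at a corner, $(r^*)^4=32/\pi-8$. For the
right isosceles triangle with unit legs, with the vertex at an acute corner,
$(r^*)^8=128(16/5-\pi)/\pi$. For a face $\calT$ of the tetrahedral tessellation
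of $\Ss^2$, we have
$r(\theta)=\frac\pi2+\arctan\big(\cos(\theta-\frac\pi3)/\sqrt2\big)$. Numerical
integration gives $r^*\approx2.1528$, against $r_{2\alpha}\approx2.1540$
in~\cite{RT}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$G$ & $\alpha$ & Bound of \cite{PW,RT} & Theorem~\ref{main} & $\lambda_1(G)$\\
\hline\hline
Square & $2$ & 17.55 & 17.84 & 19.74\\
Right isosceles triangle & $4$ & 45.91 & 46.36 & 49.35\\
$\calT$ & $3/2$ & 5.116 & 5.121 & 5.159\\
\hline
\end{tabular}
\caption{Approximate values of the lower bounds. The value of
$\lambda_1(\calT)$ is the numerical one reported in~\cite{RT}.}
\end{center}
\end{table}

A lower bound for $\lambda_1(\calT)$ is what~\cite{RT} uses to show that four
Brownian pursuers capture their prey in finite expected time. Since $\calT$ is
not a sector, Theorem~\ref{sharp} improves that eigenvalue bound strictly,
independently of the numerical values above.

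\end{document}
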